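# Multi-layer Alignment and the Secret Key Capacity of $K$-Terminal Gaussian Sources with a Wiretapper

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terminals that observe correlated signals can agree on a secret key by talking in public. When a wiretapper also has a correlated observation, the largest key rate is a long-standing open problem. We approximate it for any number of terminals with jointly Gaussian vector observations. Let $\Sigma$ be the covariance of the observations and $\Lambda$ their covariance given the wiretapper's signal. For a partition $\pi$ of the terminals, let $\Lambda_\pi$ be the block-diagonal part of $\Lambda$. We show that the capacity is
$$\bar R=\min_{|\pi|\ge 2}\ \frac{1}{2(|\pi|-1)}\log\frac{\det(\Sigma-\Lambda+\Lambda_\pi)}{\det\Sigma}$$
to within $O(1+\sqrt{|\bar R|})$ bits, for every $\Lambda$ and for all gains outside a set of small measure. We also find the exact generalized degrees of freedom (GDoF) when the terminals have arbitrary link strengths. In particular, if $K$ terminals observe generic mixtures of $r\le K$ sources, a wiretapper that knows $r-1$ combinations of the sources causes no loss in pre-log. The achievability uses multi-layer alignment of the public messages. The converse uses a noisy copy of the wiretapper's signal, with noise matched to the partition.

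## I. Introduction

Separate terminals often measure the same physical sources, and they can turn the resulting correlation into a secret key by public discussion [1], [2]. A wiretapper who hears the discussion usually measures those sources too. Its observation changes both what may safely be said and how much key is left.

In this work we consider $K$ terminals and a wiretapper with jointly Gaussian observations. The discussion is interactive and has unlimited rate.

If the wiretapper has no observation, the capacity is known. It was found by Csiszár and Narayan [3], written as a minimum over partitions by Chan and Zheng [4], and extended to Gaussian sources by Nitinawarat and Narayan [5]. With an observing wiretapper, only bounds are known in general [3], [6]. The solved cases include two Gaussian terminals with one-way discussion [7], and finite linear sources with two terminals or a tree structure [8]. To our knowledge, even the pre-log was unknown for generic Gaussian sources with three or more terminals.

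The difficulty appears already when three terminals observe noisy mixtures of two sources and the wiretapper knows one source. Without the wiretapper, the pre-log is $1/2$. The classical lower bound [3] subtracts the wiretapper's information, whose pre-log is $1$, and leaves nothing. We show that $1/2$ is still achievable for almost all gains.

Our approach is related to Chen's work on the asymmetric interference channel [9]. There, users superpose layers of pulse amplitude modulation (PAM) signals, and all users in a layer share the same real directions, as in real interference alignment [10]. The converse uses auxiliary outputs at chosen power levels. Both ideas have analogues in our treatment of key agreement.

Our layers are the eigenmodes of what the wiretapper does not know. Each terminal publishes its observation plus a layered PAM mask. The masks are aligned, so the wiretapper learns essentially only the differences between the terminals' PAM vectors. A terminal also knows its own vector, and so it can recover all of them. Unlike [9], we repeat one PAM vector across the layers and decode jointly.

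Several other ingredients have precedents. Masking an observation to create a channel is due to Maurer [1]. The small leakage of aligned PAM signals underlies cooperative jamming [11]. Capacity approximations outside an exceptional set appear in [12], and error events are grouped by rank in [13]. Bounds that condition on a degraded wiretapper go back to [2], [3], [14]. Alignment was recently used for another source network, distributed linear computation, in [15].

Section II gives the model and Section III the main results. Sections IV and V contain the converse and the achievability, and Section VI concludes. We write $\mathbb H$, $\mathrm h$ and $\mathbb I$ for entropy, differential entropy and mutual information. Also, $[a:b]=\{a,\dots,b\}$, $x^+=\max\{x,0\}$, and $\preceq$ is the positive semidefinite order. Logarithms are binary. The symbol $c$ denotes positive constants that depend only on the dimension $N$ defined below and may change from line to line.

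## II. System model

At time $t\in[1:n]$, Terminal $k\in[1:K]$, $K\ge2$, observes
$$y_k(t)=\lambda_kG_k\,u(t)+A_k\,z(t)\in\mathbb R^{N_k},\tag{1}$$
and the wiretapper observes $u(t)$. The vectors $u(t)$ and $z(t)$ are independent, standard Gaussian and i.i.d. over time. The dimension of $u$ is arbitrary, and that of $z$ is $N\triangleq\sum_kN_k$.

Stack the $y_k$, $G_k$ and $A_k$ into $y$, $G$ and $A$, and assume that $A$ is invertible. Let $L(\lambda)$ be the diagonal matrix that multiplies the components of Terminal $k$ by $\lambda_k$. Then
$$\Lambda\triangleq\operatorname{Cov}(y\mid u)=AA^{\mathsf T},\qquad \Sigma\triangleq\operatorname{Cov}(y)=L(\lambda)GG^{\mathsf T}L(\lambda)+\Lambda .$$
After whitening the wiretapper's observation, every jointly Gaussian source with nonsingular $\Lambda$ has the form (1) with all $\lambda_k=1$. The scalars $\lambda_k$ let us say precisely how small the exceptional set is. All parameters are public.

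Each terminal has private randomness. The terminals broadcast finite-valued messages in any finite number of rounds, and everyone hears the transcript $F$. Terminal $k$ then outputs a key $s_k\in[1:2^{nR}]$. The rate $R$ is achievable if, as $n\to\infty$,
$$\Pr[s_1=\dots=s_K]\to1,\qquad \tfrac1n\mathbb H(s_1\mid F,u^n)\to R .$$
The secret key capacity $C$ is the supremum of the achievable rates.

For the GDoF we use the following special case. There are $N$ antennas, each belonging to one terminal, and $J$ independent standard Gaussian sources $\xi_j$. Antenna $i$ and the wiretapper observe, respectively,
$$\sum_{j=1}^J\sqrt{P^{\alpha_{ij}}}\,h_{ij}\,\xi_j+\nu_i\qquad\text{and}\qquad \big(\sqrt{P^{\beta_j}}\,\xi_j+\nu'_j\big)_{j\in[1:J]},\tag{2}$$
where all noises are independent $\mathcal N(0,1)$. The strengths $\alpha_{ij}\ge0$ and $\beta_j\in[0,\infty]$ are arbitrary, and $\beta_j=\infty$ means that the wiretapper knows $\xi_j$. The GDoF is $d_{\rm key}\triangleq\lim_{P\to\infty}C/(\frac12\log P)$.

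## III. Main result

For a partition $\pi$ of the terminals, let $\Lambda_\pi$ be obtained from $\Lambda$ by zeroing the entries that link different blocks. Define
$$\Sigma_\pi\triangleq\Sigma-\Lambda+\Lambda_\pi,\qquad D(\pi)\triangleq\frac12\log\frac{\det\Sigma_\pi}{\det\Sigma},\qquad \bar R\triangleq\min_{|\pi|\ge2}\frac{D(\pi)}{|\pi|-1}.$$
Thus $\Sigma_\pi$ is the covariance that $y$ would have if the blocks were independent given $u$.

**Theorem 1.** *Every source (1) satisfies $C\le\bar R+N/2$. Conversely, fix any $G$, $A$ and $\epsilon\in(0,1)$. For all $\lambda\in[1,2]^K$ outside a set of Lebesgue measure at most $\epsilon$,*
$$C\ \ge\ \bar R-c\Big(\sqrt{\bar R^{+}}+\log\frac2\epsilon\Big).\tag{3}$$

*Proof.* The upper bound is proved in Section IV and the lower bound in Section V. ∎

For model (2), an *assignment* is a family $(I_1,\dots,I_J)$ of disjoint sets of antennas. Its weight is
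$$\sum_{j=1}^J\Big(\sum_{i\in I_j}\alpha_{ij}-\beta_j\,(|I_j|-1)^+\Big),$$
with $\infty\cdot0=0$. Let $\omega(\pi)$ be the largest weight when each $I_j$ has at most one antenna from each block of $\pi$. Let $\omega_0$ be the largest weight when $|I_j|\le1$ for all $j$.

**Theorem 2.** *In model (2), suppose that the $h_{ij}$ are algebraically independent over $\mathbb Q$, which holds for almost all coefficients. Then*
$$d_{\rm key}=\min_{|\pi|\ge2}\ \frac{\omega(\pi)-\omega_0}{|\pi|-1}.\tag{4}$$

*Proof.* See Section V-D. ∎

**Corollary 1.** *Let $K$ single-antenna terminals observe $\sqrt P H\xi+\nu$, where $\xi$ consists of $r\in[1:K]$ sources. Let the wiretapper know, without noise, any fixed $r-1$ or fewer linear combinations of the sources. For almost all $H$,*
$$d_{\rm key}=\frac{K-r}{K-1},$$
*which is also the value without a wiretapper.*

*Proof.* See Section V-D. ∎

**Remark 1.** For $G=0$, the quantity $\bar R$ is the known capacity without a wiretapper [4], [5].

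**Remark 2.** The constant in (3) does not depend on $G$, $A$ or the dimension of $u$. Hence $C/\bar R$ is close to $1$ whenever $\bar R$ is large, at all signal strengths, outside the exceptional set.

**Remark 3.** Let $C_0$ be the capacity without a wiretapper. In Corollary 1, the classical lower bound $C_0-\mathbb I(y;u)$ has no positive pre-log once the wiretapper knows a single nonzero combination. Alignment removes this loss entirely.

## IV. Converse

The converse rests on the following form of the partition bound of [3]. We include its proof because the observations are continuous.

**Lemma 1.** *Let $\tilde u$ be obtained from $u$ through a memoryless channel with independent noise. For every partition $\pi$ with $|\pi|\ge2$,*
$$(|\pi|-1)\,C\le\sum_{\mathcal B\in\pi}\mathrm h(y_{\mathcal B}\mid\tilde u)-\mathrm h(y\mid\tilde u).\tag{5}$$

We first show how it gives the upper bound of Theorem 1. Fix $\pi$ and define the auxiliary observation
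$$\tilde u\triangleq L(\lambda)Gu+\Lambda_\pi^{1/2}\tilde z,$$
where $\tilde z$ is standard Gaussian and independent of everything else. This is the wiretapper's estimate of $y$, seen only down to the level of each block's own uncertainty.

The difference $y_{\mathcal B}-\tilde u_{\mathcal B}$ has covariance $2\Lambda_{\mathcal B\mathcal B}$, so
$$\sum_{\mathcal B\in\pi}\mathrm h(y_{\mathcal B}\mid\tilde u)\le\tfrac12\log\det(4\pi e\,\Lambda_\pi).$$
The covariance of $\tilde u$ is $\Sigma_\pi$, and $y-u-\tilde u$ is a Markov chain. Therefore
$$\mathrm h(y\mid\tilde u)\ge\mathrm h(y)-\mathbb I(u;\tilde u)=\tfrac12\log\det(2\pi e\,\Sigma)-\tfrac12\log\frac{\det\Sigma_\pi}{\det\Lambda_\pi}.$$
Substituting into (5) gives $(|\pi|-1)C\le D(\pi)+N/2$. Hence $C\le\bar R+N/2$.

*Proof of Lemma 1.* Let $\pi=\{\mathcal B_1,\dots,\mathcal B_p\}$. Let $w_l$ consist of the observations and private randomness of block $\mathcal B_l$. For a partial transcript $F'$, put
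$$\Phi(F')\triangleq\sum_{l=2}^p\mathbb I(w_l;w_1,\dots,w_{l-1}\mid F',\tilde u^n).$$
This is the conditional relative entropy between the joint law of the $w_l$ and the product of their marginals. It therefore does not depend on the order of the blocks. Before any discussion, it equals $n$ times the right side of (5).

Let $f$ be the next message, and order the blocks so that its sender is in $\mathcal B_1$. Since $f$ is a function of $(w_1,F')$,
$$\Phi(F')=\sum_{l=2}^p\mathbb I(w_l;w_1,\dots,w_{l-1},f\mid F',\tilde u^n)\ge\Phi(F',f).$$
Thus $\Phi$ never increases.

At the end, order the blocks so that $1\in\mathcal B_1$. For $l\ge2$ and $k\in\mathcal B_l$, the $l$th term of $\Phi(F)$ is at least
$$\mathbb I(s_k;s_1\mid F,\tilde u^n)\ge\mathbb H(s_1\mid F,u^n)-\mathbb H(s_1\mid s_k)=nR-o(n).$$
Here we used the chain $(s_1,F)-u^n-\tilde u^n$ and Fano's inequality. Summing over $l$ proves (5). ∎

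## V. Achievability

We use two known results. The first is key extraction by binning and privacy amplification [1]–[3], [16].

**Fact 1.** *Suppose that, i.i.d. over time, Terminal 1 holds a finite-valued $b$, Terminal $k\ge2$ holds $w_k$, and the wiretapper holds $w_0$. Then $C\ge\mathbb H(b\mid w_0)-\max_{k\ge2}\mathbb H(b\mid w_k)$.*

The second is the Remez-type inequality of Brudnyi and Ganzburg [17].

**Fact 2.** *Let $f\ne0$ be a real polynomial of degree at most $N$ in $K$ variables. The set of points of $[1,2]^K$ where $|f|\le\delta\max_{[1,2]^K}|f|$ has measure at most $4K\delta^{1/N}$.*

For a real matrix $M$ with $K$ rows, let $M^{(l)}$ be the $N\times N$ diagonal matrix that multiplies the components of Terminal $k$ by $M_{kl}$. Put
$$\Omega(M)\triangleq\sum_lM^{(l)}\Lambda M^{(l)},\qquad D(M)\triangleq\frac12\log\frac{\det(\Sigma+\Omega(M))}{\det\Sigma}.$$
The $(k,k')$ block of $\Omega(M)$ is $(MM^{\mathsf T})_{kk'}\Lambda_{kk'}$, and $\Omega$ is always positive semidefinite. Consequently,
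$$M'M'^{\mathsf T}\preceq MM^{\mathsf T}\quad\Longrightarrow\quad\Omega(M')\preceq\Omega(M).\tag{6}$$

A *pattern* of rank $j\in[1:K-1]$ is a matrix $M\in\mathbb Z^{K\times j}$ of rank $j$ with at least one zero row. Its *height* $|M|$ is its largest entry in magnitude. Patterns will describe the decoding errors. The scheme gives the following bound for every source.

**Lemma 2.** *Let $Q\ge2$ be an integer and let $R\ge0$. Suppose that $D(M)\ge jR$ for every $j$ and every pattern $M$ of rank $j$ and height at most $Q$. Then*
$$C\ge\Big(1-\frac K{\log2Q}\Big)R-c\log\big(Q(2+R)\big).\tag{7}$$

Sections V-A to V-C prove this lemma. Put $m\triangleq\lfloor R/\log2Q\rfloor$. We may assume $m\ge1$ and $\log2Q>K$, since otherwise (7) is trivial.

### A. Multi-layer alignment

Only $AA^{\mathsf T}$ matters, so we take the columns of $A$ to be $\sqrt{p_\ell}\,a_\ell$, where $(p_\ell,a_\ell)$, $\ell\in[1:N]$, are the eigenvalues and unit eigenvectors of $\Lambda$. The $\ell$th column is the $\ell$th *layer*, with power $p_\ell$. Write $a_{k,\ell}$ for the part of $a_\ell$ that belongs to Terminal $k$.

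Each layer has a direction vector $v_\ell\in\mathbb R^m$ that is common to all terminals. Let $V$ be the matrix with rows $v_\ell^{\mathsf T}$. It is public and fixed. To find a good choice, we average over matrices with i.i.d. $\mathcal N(0,1)$ entries.

At each time, Terminal $k$ privately draws a PAM vector $b_k$ uniformly from $[1:Q]^m$ and publishes
$$x_k\triangleq y_k+\frac1{Q\sqrt m}\sum_{\ell=1}^N\sqrt{p_\ell}\,a_{k,\ell}\,v_\ell^{\mathsf T}b_k=y_k+\frac{A_kVb_k}{Q\sqrt m}.\tag{8}$$
The key is extracted from $b_1$. Fact 1 gives
$$C\ge\mathbb H(b_1\mid x,u)-\sum_{i=2}^K\mathbb H(b_1,\dots,b_K\mid x,b_i).\tag{9}$$
Formally, a finite quantization of $x$ is published. This cannot decrease the first term of (9). The other terms converge to the displayed values as the quantization is refined.

The same $b_k$ is used in every layer because different layers can have different bottlenecks. For example, a layer seen only by Terminals 1 and 2, and another seen only by Terminals 2 and 3, yield a three-party key only when used together.

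### B. Leakage to the wiretapper

Let $\Delta\triangleq(b_k-b_1)_{k\ge2}$ and $z'\triangleq z+Vb_1/(Q\sqrt m)$. By (1) and (8),
$$x_k=\lambda_kG_ku+A_kz'+\frac{A_kV(b_k-b_1)}{Q\sqrt m}.$$
Thus $x$ is a function of $(u,z',\Delta)$. This is the alignment: in every layer, $b_1$ is hidden under a signal that the wiretapper does not know. Since $u$ is independent of $(z,b_1,\dots,b_K)$,
$$\mathbb H(b_1\mid x,u)\ge\mathbb H(b_1\mid\Delta)-\mathbb I(b_1;z'\mid\Delta).$$

Each difference takes at most $(2Q)^m$ values, so
$$\mathbb H(b_1\mid\Delta)\ge Km\log Q-(K-1)m\log2Q=m(\log2Q-K).$$
Averaged over $V$, each component of $z'$ has second moment at most $2$. By the Gaussian entropy bound and Jensen's inequality, the average of $\mathbb I(b_1;z'\mid\Delta)\le\mathrm h(z')-\mathrm h(z)$ is at most $N/2$. Therefore
$$\mathbb E_V\,\mathbb H(b_1\mid x,u)\ge\Big(1-\frac K{\log2Q}\Big)R-\log2Q-\frac N2.\tag{10}$$

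### C. Joint decoding

Fix a terminal $i$ and write $b=(b_1,\dots,b_K)$. Given $b$, the vector $x$ is Gaussian with covariance $\Sigma$. Let $f(x\mid b)$ be its density. With sums over all $b'$ such that $b'_i=b_i$,
$$\mathbb H(b\mid x,b_i)=\mathbb E\log\sum_{b'}\frac{f(x\mid b')}{f(x\mid b)}\le2\log\mathbb E\sum_{b'}\sqrt{\frac{f(x\mid b')}{f(x\mid b)}}.$$
The inequality uses $\sum a\le(\sum\sqrt a)^2$ and Jensen's inequality.

Let $E\in\mathbb Z^{K\times m}$ have rows $(b'_k-b_k)^{\mathsf T}$, and let $\mu$ be the difference of the two means of $x$. Given $b$ and $V$, the term indexed by $b'$ has expectation $\exp(-\mu^{\mathsf T}\Sigma^{-1}\mu/8)$. Over the choice of $V$, the vector $\mu$ is centered Gaussian with covariance $\Omega(E)/(mQ^2)$. A second use of Jensen's inequality gives
$$\mathbb E_V\,\mathbb H(b\mid x,b_i)\le2\log\sum_E\det\Big(I+\frac{\Sigma^{-1}\Omega(E)}{4mQ^2}\Big)^{-1/2}.\tag{11}$$
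The sum is over integer matrices whose $i$th row is zero and whose entries have magnitude below $Q$.

The matrix $E=0$ contributes $1$. If $E$ has rank $j\ge1$, then $j$ independent columns of $E$ form a pattern $M$ with $|M|\le Q$. By (6), $\Omega(E)\succeq\Omega(M)$. The term indexed by $E$ is therefore at most
$$(4mQ^2)^{N/2}\,2^{-D(M)}\le(4mQ^2)^{N/2}\,2^{-jR}.$$

We next count the matrices of rank $j$. There are at most $m^j$ positions for the columns of $M$, and at most $(2Q)^{Kj}$ choices of $M$. Every other column lies in the span of $M$, so it is determined by its entries in $j$ independent rows of $M$. The count is thus at most $[m(2Q)^{m+K}]^j$.

Since $(2Q)^m\le2^R$, the sum in (11) is at most $K(2mQ)^{K^2+N}$. Using $m\le R$ and $K\le N$, we obtain
$$\mathbb E_V\,\mathbb H(b\mid x,b_i)\le c\log\big(Q(2+R)\big).\tag{12}$$
Some $V$ makes the right side of (9) at least as large as its average. Combining (9), (10) and (12) proves Lemma 2. ∎

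### D. Rate analysis

It remains to compare patterns with partitions. We use three lemmas, whose proofs are in the appendices. Let $[\mathbf 1,M]$ denote $M$ with an all-ones column added as column $0$.

**Lemma 3.** *Every pattern $M$ of rank $j$ has a partition $\pi(M)=\{\mathcal B_0,\dots,\mathcal B_j\}$ and an invertible integer matrix $T$ with the following properties.*

1. *For $k\in\mathcal B_l$, the last nonzero entry in row $k$ of $[\mathbf 1,MT]$ is in column $l$.*
2. *The operator norm of $T$ and the entries of $MT$ are at most $K!\,|M|^K$ in magnitude.*

*In particular, rows of $[\mathbf 1,M]$ taken from distinct blocks are linearly independent.*

**Lemma 4.** *Fix $G$, $A$ and $\epsilon\in(0,1)$. For all $\lambda\in[1,2]^K$ outside a set of measure at most $\epsilon$, every pattern $M$ satisfies*
$$D(M)\ge D(\pi(M))-c\log(2|M|/\epsilon).$$

In model (2), let $H$ have entries $\sqrt{P^{\alpha_{ij}}}h_{ij}$, and let $\Theta=\operatorname{diag}(\theta_j)$ with $\theta_j=1/(1+P^{\beta_j})$. Take $\theta_j=0$ if $\beta_j=\infty$. Then
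$$\Sigma=I+HH^{\mathsf T},\qquad\Lambda=I+H\Theta H^{\mathsf T}.$$
For an integer matrix $M$ with $K$ rows, let $\tilde M$ have one row per antenna, namely the row of $[\mathbf 1,M]$ for the terminal that owns it. Let $\omega(M)$ be the largest weight of an assignment in which, for each $j$, the rows $I_j$ of $\tilde M$ are linearly independent.

**Lemma 5.** *Under the hypothesis of Theorem 2, for every fixed integer matrix $M$ with $K$ rows, possibly with no columns,*
$$\log\det\Big(I+HH^{\mathsf T}+\sum_lM^{(l)}H\Theta H^{\mathsf T}M^{(l)}\Big)=\omega(M)\log P+O(1).\tag{13}$$

*Proof of (3).* We may assume $\bar R\ge1$. Take $\lambda$ outside the set of Lemma 4, and put
$$Q=2^{\lceil\sqrt{\bar R}\rceil},\qquad R=\bar R-c\log(2Q/\epsilon),$$
with the constant of that lemma. If $R<0$, then (3) is trivial.

Otherwise, let $M$ be a pattern of rank $j$ and height at most $Q$. The partition $\pi(M)$ has $j+1$ blocks, so $D(\pi(M))\ge j\bar R$. Lemma 4 then gives $D(M)\ge jR$, and Lemma 2 applies. Since $KR/\log2Q\le K\sqrt{\bar R}$ and $\log(Q(2+R))\le c\sqrt{\bar R}$, the bound (3) follows. ∎

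*Proof of Theorem 2.* Let $d^\star$ be the right side of (4). Lemma 5 with no columns gives $\log\det\Sigma=\omega_0\log P+O(1)$.

For the converse, let $M$ be the indicator matrix of a partition $\pi$, so that $\omega(M)=\omega(\pi)$. The matrix in (13) dominates $\Sigma_\pi$. Hence
$$D(\pi)\le(\omega(\pi)-\omega_0)\tfrac12\log P+O(1),$$
and Theorem 1 gives $C\le d^\star\cdot\frac12\log P+O(1)$.

For the achievability, assume $d^\star>0$ and fix $Q$. For a pattern $M$ of rank $j$, the matrix $\Sigma+\Omega(M)$ dominates the one in (13). Lemma 3 gives $\omega(M)\ge\omega(\pi(M))\ge\omega_0+jd^\star$. Therefore
$$D(M)\ge jd^\star\cdot\tfrac12\log P-O(1).$$
Only finitely many patterns have height at most $Q$, so Lemma 2 applies with $R=d^\star\cdot\frac12\log P-O(1)$. It follows that
$$\liminf_{P\to\infty}\frac{C}{\frac12\log P}\ge\Big(1-\frac K{\log2Q}\Big)d^\star .$$
Letting $Q\to\infty$ completes the proof. ∎

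*Proof of Corollary 1.* Rotate $\xi$ so that the wiretapper's combinations depend only on $\xi_1,\dots,\xi_{r-1}$. For almost all $H$, the rotated coefficients are algebraically independent.

The wiretapper is no stronger than the one in (2) with $\beta_1=\dots=\beta_{r-1}=\infty$ and $\beta_r=0$. With all $\alpha_{ij}=1$, that model has
$$\omega_0=r,\qquad\omega(\pi)=\min\{K,\ r-1+|\pi|\}.$$
The minimum in (4) is attained at $|\pi|=K$ and equals $(K-r)/(K-1)$. Conversely, Theorem 1 with $G=0$ and the partition into singletons gives the same upper bound even without a wiretapper. ∎

## VI. Conclusion

We approximated the secret key capacity of $K$-terminal Gaussian sources with a wiretapper, for every conditional covariance and all gains outside a small set. We also obtained the exact GDoF of model (2). Layered masks along common directions hide the key under whatever the wiretapper does not know, and a matched noisy copy of the wiretapper's signal gives the converse.

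These results do not give the exact capacity, and we do not know whether the square-root gap is necessary. Theorem 1 does not determine the pre-log on the exceptional set, which can contain structured sources such as those with rational gains. Terminals that assist without needing the key are also not covered.

## Appendix A: Proofs of Lemmas 3 and 4

### A. Proof of Lemma 3

Choose $j$ linearly independent rows $r_1,\dots,r_j$ of $M$. Let $\mathcal B_0$ index the zero rows. For $l\ge1$, let $\mathcal B_l$ index the rows that lie in $\operatorname{span}(r_1,\dots,r_l)$ but not in $\operatorname{span}(r_1,\dots,r_{l-1})$. These $j+1$ sets are nonempty and partition $[1:K]$.

Let $T$ be the adjugate of the matrix with rows $r_1,\dots,r_j$. Row $k$ of $MT$ is a nonzero multiple of the coordinate vector of row $k$ of $M$ in this basis. This gives the first property. The entries of $T$ are at most $(j-1)!\,|M|^{j-1}$ in magnitude, which gives the second. Rows whose last nonzero entries are in distinct columns are independent, and this gives the final claim. ∎

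### B. Proof of Lemma 4

Let $\Psi$ be a vector-valued polynomial of degree at most $q$ in $a$ variables. Then
$$\|\Psi(x)\|\le c_{q,a}\,(1+\|x\|_\infty)^q\max_{[1,2]^a}\|\Psi\|\qquad\text{for all }x\in\mathbb R^a.\tag{14}$$
For scalar polynomials, this is the equivalence of norms on a finite-dimensional space. The vector case follows by taking inner products with unit vectors. Fact 2 extends to vector-valued polynomials in the same way.

Fix a pattern $M$. Let $\pi=\pi(M)$ and $W=[\mathbf 1,MT]$, and let $l(k)$ be the index of the block containing $k$. For real $s$, let $W_l(s)$ be the diagonal matrix that multiplies the components of Terminal $k$ by $s^{\,l(k)-l}W_{kl}$ if $l(k)\ge l$, and by $0$ otherwise. Here $s^0=1$. Let $\Psi(\lambda,s)$ be the vector of all $N\times N$ minors of
$$Y(\lambda,s)\triangleq\big[\,L(\lambda)G,\ W_0(s)A,\ \dots,\ W_j(s)A\,\big].$$
It has degree at most $N$ in $\lambda$ and at most $KN$ in $s$. By the Cauchy–Binet formula, $\|\Psi\|^2=\det YY^{\mathsf T}$. In particular,
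$$\|\Psi(\lambda,1)\|^2=\det\big(\Sigma+\Omega(MT)\big).$$
Put $\psi\triangleq\max_{\lambda\in[1,2]^K}\|\Psi(\lambda,1)\|$, which is positive.

*Step 1: from $s=1$ to $s=0$.* Let $s\in[1,2]$ and $\lambda\in\mathbb R^K$, and set $\lambda'_k=s^{-l(k)}\lambda_k$. Start from $Y(\lambda',1)$. Multiply the rows of Terminal $k$ by $s^{l(k)}$, and multiply the column group $W_l(1)A$ by $s^{-l}$. The result is $Y(\lambda,s)$. Hence, by (14),
$$\|\Psi(\lambda,s)\|\le2^{KN}\|\Psi(\lambda',1)\|\le c\,(1+\|\lambda\|_\infty)^N\psi .$$
Applying (14) in the variable $s$ gives the same bound at $s=0$, with a larger $c$.

*Step 2: the value at $s=0$.* Put $\gamma_k=W_{k,l(k)}$. This is a nonzero integer with $|\gamma_k|\le K!\,|M|^K$. Let $\Pi_l$ be the coordinate projection onto block $\mathcal B_l$. Then
$$Y\big((\gamma_k\lambda_k)_k,\,0\big)=L(\gamma)\,\big[\,L(\lambda)G,\ \Pi_0A,\ \dots,\ \Pi_jA\,\big].$$
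The bracketed matrix times its transpose is $\Sigma_\pi$, and $|\det L(\gamma)|\ge1$. Step 1 therefore gives
$$\det\Sigma_\pi\le c\,|M|^{2KN}\psi^2\qquad\text{for all }\lambda\in[1,2]^K.\tag{15}$$

*Step 3: the exceptional set.* By Fact 2, $\|\Psi(\lambda,1)\|>\delta\psi$ outside a set of measure at most $4K\delta^{1/N}$. By (6) and Lemma 3, $\Omega(MT)\preceq c\,|M|^{2K}\Omega(M)$. Outside that set, (15) thus yields
$$\det\big(\Sigma+\Omega(M)\big)\ge c^{-1}|M|^{-2KN}\|\Psi(\lambda,1)\|^2\ge c^{-1}\delta^2|M|^{-4KN}\det\Sigma_\pi.\tag{16}$$

There are at most $K(3h)^{K^2}$ patterns of height $h$. For each of them choose
$$\delta=\Big(\frac{\epsilon}{4K^2(3h)^{K^2+2}}\Big)^N.$$
The exceptional sets then have total measure at most $\epsilon\sum_{h\ge1}(3h)^{-2}<\epsilon$. Dividing (16) by $\det\Sigma$ and taking logarithms proves the lemma. ∎

## Appendix B: Proof of Lemma 5

By the Cauchy–Binet formula, the determinant in (13) is the sum of the squared $N\times N$ minors of
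$$\big[\,I,\ H,\ M^{(1)}H\Theta^{1/2},\ M^{(2)}H\Theta^{1/2},\ \dots\big].$$
A minor selects the columns of $I$ indexed by some set $I_0$. For each source $j$, it also selects a set $\mathcal L_j$ of copies of column $j$ of $H$. Copy $0$ comes from $H$, and copy $l\ge1$ comes from $M^{(l)}H\Theta^{1/2}$. Laplace expansion shows that the minor equals
$$\prod_j\theta_j^{|\mathcal L_j\setminus\{0\}|/2}\ \sum_{(I_j)}\pm\prod_j\Big(\det\tilde M[I_j,\mathcal L_j]\prod_{i\in I_j}\sqrt{P^{\alpha_{ij}}}\,h_{ij}\Big).\tag{17}$$
The sum is over assignments with $|I_j|=|\mathcal L_j|$ and $\bigcup_jI_j=[1:N]\setminus I_0$.

A nonzero term requires the rows $I_j$ of $\tilde M$ to be independent for each $j$. Moreover, $|\mathcal L_j\setminus\{0\}|\ge(|I_j|-1)^+$. Every minor is therefore $O(P^{\omega(M)/2})$.

For the lower bound, take an assignment that attains $\omega(M)$. For each nonempty $I_j$, the rows $I_j$ of $\tilde M$ are independent and the all-ones column is nonzero on them. We can thus choose $\mathcal L_j\ni0$ with $\det\tilde M[I_j,\mathcal L_j]\ne0$.

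Consider the corresponding minor, and group the terms of the sum in (17) by their power of $P$. Distinct assignments give distinct monomials in the $h_{ij}$, with integer coefficients. The group containing our assignment is therefore a nonzero polynomial, and its value is nonzero by algebraic independence. For large $P$, the nonzero group with the highest power dominates. The minor then has magnitude at least a positive constant times $P^{\omega(M)/2}$, which proves (13). ∎
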